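\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\Db}{{\mathbf D^{\mathrm{b}}}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bcA}{\bar{\mathcal{A}}}

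\begin{document}

\title[Linear strands and $\mathrm{F}_4/\mathrm{P}_4$]{Linear strands and the derived category\\[1ex] of the coadjoint Grassmannian of type~F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmans, Kuznetsov and Smirnov proved that the Faenzi--Manivel collection on the Cayley plane
induces a full Lefschetz exceptional collection of $24$ equivariant vector bundles
on the hyperplane section~$\rF_4/\rP_4$.
We give a short proof of their theorem.
It rests on an elementary criterion: under two vanishing conditions on the first block,
a full Lefschetz collection restricts to a full collection on a hyperplane section
as soon as the restricted collection has maximal length.
The only computation in type~$\rF_4$ that remains is the count of Schubert cells.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing conjecture predicts that every rational homogeneous variety carries
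a full exceptional collection of vector bundles; see~\cite{Fo} for a survey.
In Dynkin types~$\rE$ and~$\rF$ such collections were found by Faenzi and Manivel
on the Cayley plane~$\rE_6/\rP_1$~\cite{Ma,FM},
by Belmans, Kuznetsov and Smirnov on the coadjoint Grassmannian~$\rF_4/\rP_4$~\cite{BKS},
and by Smirnov on the adjoint Grassmannian~$\rF_4/\rP_1$~\cite{Sm}.
More recently, Samokhin and van der Kallen~\cite{SvdK} constructed full exceptional collections
on all generalized flag varieties, using highest weight structures on representations of a Borel subgroup.
Their general theorem provides objects of the derived category;
it does not assert that these are vector bundles or that they form a Lefschetz collection.

The purpose of this paper is to give a simple proof of the main result of~\cite{BKS}.
Its precise form is Theorem~\ref{theorem:f4} below.

\begin{theorem}[{\cite[Theorem~1.1]{BKS}}]
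\label{theorem:intro}
On the coadjoint Grassmannian $Y = \rF_4/\rP_4$ there are $24$ equivariant vector bundles
that form a full exceptional collection in~$\Db(Y)$.
\end{theorem}

We start from the same two facts as~\cite{BKS}, and we do not reprove them.
First, $Y$ is a hyperplane section $i \colon Y \hookrightarrow X$ of the Cayley plane.
Second, by~\cite{FM} the Cayley plane has a full Lefschetz collection of length~$27$
whose first block $(\cO_X,\cS_1,\cS_2)$ consists of bundles of ranks $1$, $10$ and~$54$.
The other~$24$ bundles restrict to an exceptional collection on~$Y$, and~$24$ is the rank of~$\rK_0(Y)$.
The issue is fullness, which in general does not follow from maximality of the length~\cite{Kr}.

If $C \in \Db(Y)$ is right orthogonal to the restricted collection,
then $i_*C$ lies in $\langle \cO_X,\cS_1,\cS_2 \rangle$.
An argument of Samokhin~\cite{Sa}, see~\cite[Theorem~2.2]{BKS}, would give $C = 0$
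if this block had two members instead of three.
The work in~\cite{BKS} goes into eliminating~$\cS_2$.
For this one shows that a further twist of~$\cS_2\vert_Y$ is generated by the restricted collection.
That step uses the Cartan cubic, branching from~$\rE_6$ to~$\rF_4$ and to~$\mathrm{B}_3$,
two monads on~$Y$ with their exterior squares, and a lemma of~\cite{FM} on~$\wedge^2\cS_1$.
A six-term exact sequence from~\cite{FM} then completes the elimination.

Our argument treats a block of any length directly, and needs none of these constructions.
Represent~$i_*C$ by a minimal complex of direct sums of $\cS_0 = \cO_X$, $\cS_1$ and~$\cS_2$.
The equation~$h$ of~$Y$ acts on this complex null-homotopically, $h = ds + sd$.
The differential~$d$ raises the index of~$\cS_j$ by at least one.
The homotopy~$s$ lowers it by at most one, because
\begin{equation*}
\Hom(\cS_2,\cO_X(1)) = 0.
\end{equation*}
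Therefore $h$ is null-homotopic already on each \emph{linear strand}
\begin{equation*}
0 \to \cO_X^{\oplus a_0} \to \cS_1^{\oplus a_1} \to \cS_2^{\oplus a_2} \to 0
\end{equation*}
of the complex, so each strand is exact on~$X \setminus Y$.
But the equality $24 = 27 - 3$ forces the three bundles to be linearly independent in~$\rK_0(X \setminus Y)$.
Hence all strands vanish, and $C = 0$.

This proves a general criterion, Theorem~\ref{theorem:criterion}.
It also recovers Kuznetsov's theorem~\cite{Ku} on the symplectic Grassmannians of lines,
where the first block is arbitrarily long; see Remark~\ref{remark:igr}.
The results of~\cite{BKS} on residual categories are not discussed here.

The tools have well-known sources.
The idea of studying $i_*C$ inside the first block, and of finishing with the Grothendieck group,
is taken from~\cite{Sa,BKS}.
Homotopies for the equation of a hypersurface are classical in commutative algebra~\cite{Sh,Ei},
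and so is the linear part of a minimal complex, see for instance~\cite{EFS}.
Our contribution is the observation that, in the present setting,
the homotopy passes to the linear part, where no cancellation in~$\rK_0$ is possible.

In~\S\ref{section:lefschetz} we prove the criterion.
In~\S\ref{section:cayley} we check its vanishing conditions for the Cayley plane,
and in~\S\ref{section:f4} we deduce Theorem~\ref{theorem:intro}.

\medskip

\textbf{Conventions.}
The base field~$\Bbbk$ is algebraically closed of characteristic zero.
We write $\Db(-)$ for the bounded derived category of coherent sheaves
and $\rK_0(-)_\bQ$ for its Grothendieck group tensored with~$\bQ$.
An exceptional collection is \emph{strong} if $\Ext^q$ between any two of its members vanishes for~$q \ne 0$.
Simple roots are numbered as in Bourbaki.

\section{Lefschetz collections and hyperplane sections}
\label{section:lefschetz}

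We first fix the setting and prove three elementary lemmas.
They are combined in Theorem~\ref{theorem:criterion}.

\subsection{Restricted collections}
\label{subsection:restricted}

Let $X$ be a smooth projective variety with a very ample line bundle~$\cO_X(1)$.
Suppose we are given vector bundles $E_0,\dots,E_n$ and integers
$n = n_0 \ge n_1 \ge \dots \ge n_{m-1} \ge 0$ such that
\begin{equation}
\label{eq:lefschetz}
\big(E_0,\dots,E_{n_0};\ E_0(1),\dots,E_{n_1}(1);\ \dots;\ E_0(m-1),\dots,E_{n_{m-1}}(m-1)\big)
\end{equation}
is a full exceptional collection in~$\Db(X)$.
Such a collection is called a full \emph{Lefschetz collection}, and the semicolons divide it into \emph{blocks}.
Denote by $F_1,\dots,F_r$ the members outside the first block, in the given order, so that
\begin{equation}
\label{eq:ef}
\Db(X) = \langle E_0,\dots,E_n,F_1,\dots,F_r \rangle.
\end{equation}
Let $i \colon Y \hookrightarrow X$ be a smooth hyperplane section with equation $h \in \HH^0(X,\cO_X(1))$,
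and set
\begin{equation*}
U = X \setminus Y.
\end{equation*}

\begin{lemma}[{\cite[Proposition~2.4]{Ku}}]
\label{lemma:restricted}
The collection $(i^*F_1,\dots,i^*F_r)$ is exceptional.
\end{lemma}

\begin{proof}
The sequence $0 \to \cO_X(-1) \to \cO_X \to i_*\cO_Y \to 0$ gives a distinguished triangle
\begin{equation*}
\RHom_X(F_a,F_b(-1)) \to \RHom_X(F_a,F_b) \to \RHom_Y(i^*F_a,i^*F_b).
\end{equation*}
If $a \ge b$, then $F_b(-1)$ is a member of~\eqref{eq:lefschetz} lying in an earlier block than~$F_a$.
So the first term vanishes and the second arrow is an isomorphism.
\end{proof}

\begin{lemma}
\label{lemma:independent}
If $\dim \rK_0(Y)_\bQ = r$, then the classes of $E_0\vert_U,\dots,E_n\vert_U$
are linearly independent in~$\rK_0(U)_\bQ$.
\end{lemma}

\begin{proof}
The Gram matrix of the Euler form~$\chi$ on an exceptional collection is unitriangular.
Hence the classes~$[E_j]$ are linearly independent in~$\rK_0(X)_\bQ$,
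the classes~$[i^*F_a]$ form a basis of~$\rK_0(Y)_\bQ$, and $\chi_Y$ is non-degenerate.

Suppose that $\xi = \sum c_j[E_j]$ restricts to zero on~$U$.
By the localization exact sequence
\begin{equation*}
\rK_0(Y)_\bQ \xrightarrow{\ i_*\ } \rK_0(X)_\bQ \longrightarrow \rK_0(U)_\bQ \longrightarrow 0
\end{equation*}
we have $\xi = i_*\eta$ for some~$\eta$.
Adjunction and semiorthogonality in~\eqref{eq:ef} give
\begin{equation*}
\chi_Y(i^*F_a,\eta) = \chi_X(F_a,\xi) = 0
\qquad\text{for all $a$.}
\end{equation*}
Thus $\eta = 0$, so $\xi = 0$, and all $c_j$ vanish.
\end{proof}

\subsection{Minimal complexes}

The next lemma is standard, cf.~\cite{Bo}.

\begin{lemma}
\label{lemma:minimal}
$(1)$
Let $M$ and $N$ be bounded complexes of coherent sheaves on~$X$
with $\Ext^{>0}(M^a,N^b) = 0$ for all~$a,b$.
Then morphisms $M \to N$ in the homotopy category and in~$\Db(X)$ are the same.

$(2)$
Assume that $(E_0,\dots,E_n)$ is strong.
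Then every object of $\langle E_0,\dots,E_n \rangle$ is isomorphic to a bounded complex $(M,d)$ with terms
\begin{equation}
\label{eq:terms}
M^t = \bigoplus_{j=0}^n W^t_j \otimes E_j,
\end{equation}
where the $W^t_j$ are finite-dimensional vector spaces,
such that the component $W^t_j \otimes E_j \to W^{t+1}_k \otimes E_k$ of~$d$ is zero unless $k > j$.
\end{lemma}

\begin{proof}
(1) If $M$ and $N$ are arbitrary shifts of sheaves, this is the hypothesis.
The general case follows by induction on the number of non-zero terms,
using stupid truncations and the five lemma.

(2) By~(1), any morphism in~$\Db(X)$ between bounded complexes with terms of the form~\eqref{eq:terms}
is represented by a chain map, so its cone is again such a complex.
Therefore every object of $\langle E_0,\dots,E_n \rangle$ is represented by a complex of this form.
Choose one of the smallest total rank.
The components of~$d$ with $k < j$ vanish by semiorthogonality.
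A component with $k = j$ is a matrix of scalars.
If it had a non-zero entry, Gaussian elimination would split off
a contractible summand $E_j \xrightarrow{\sim} E_j$ and decrease the total rank.
\end{proof}

A complex as in~(2) is called \emph{minimal}.

\subsection{A criterion for fullness}

We can now prove the general result.

\begin{theorem}
\label{theorem:criterion}
In the setting of~\textup{\S\ref{subsection:restricted}}, assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item
$\Ext^{>0}(E_j,E_k) = \Ext^{>0}(E_j,E_k(1)) = 0$ for all $j$ and~$k$;
\item
$\Hom(E_j,E_k(1)) = 0$ whenever $k \le j - 2$;
\item
$\dim \rK_0(Y)_\bQ = r$.
\end{enumerate}
Then $(i^*F_1,\dots,i^*F_r)$ is a full exceptional collection in~$\Db(Y)$.
\end{theorem}

\begin{proof}
The collection is exceptional by Lemma~\ref{lemma:restricted}, so it generates an admissible subcategory~\cite{Bo}.
It is therefore enough to show that any $C \in \Db(Y)$ with $\RHom_Y(i^*F_a,C) = 0$ for all~$a$ is zero.
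By adjunction and~\eqref{eq:ef} we have $i_*C \in \langle E_0,\dots,E_n \rangle$.
Using~(a) and Lemma~\ref{lemma:minimal}(2), represent $i_*C$ by a minimal complex~$(M,d)$ with terms~\eqref{eq:terms}.

Multiplication by~$h$ is a natural transformation from the identity functor of~$\Db(X)$ to the twist by~$\cO_X(1)$.
It vanishes on~$i_*C$, which is a complex of $\cO_Y$-modules.
So the chain map $h \colon M \to M(1)$ is zero in~$\Db(X)$.
By~(a) and Lemma~\ref{lemma:minimal}(1) it is null-homotopic:
\begin{equation}
\label{eq:homotopy}
h = ds + sd,
\qquad
s \colon M^t \to M^{t-1}(1).
\end{equation}

Say that a map has \emph{weight}~$w$ if, for each~$j$,
it takes the summands $W^\bullet_j \otimes E_j$ to the summands $W^\bullet_{j+w} \otimes E_{j+w}$, up to twist.
Weights add under composition, and $h$ has weight~$0$.
By minimality and by~(b), respectively, the weight decompositions of~$d$ and~$s$ have the form
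\begin{equation*}
d = d_1 + d_2 + \dots,
\qquad
s = s_{-1} + s_0 + s_1 + \dots
\end{equation*}
The weight~$2$ part of the equation $d^2 = 0$ and the weight~$0$ part of~\eqref{eq:homotopy} are
\begin{equation*}
d_1^2 = 0,
\qquad
h = d_1s_{-1} + s_{-1}d_1.
\end{equation*}
Thus $(M,d_1)$ is a complex whose cohomology sheaves are annihilated by~$h$.
In particular, it is exact on~$U$.

Since $d_1$ raises both indices of~$W^t_j$ by one,
the complex $(M,d_1)$ is the direct sum over $t \in \bZ$ of the \emph{linear strands}
\begin{equation*}
0 \to W^t_0 \otimes E_0 \to W^{t+1}_1 \otimes E_1 \to \dots \to W^{t+n}_n \otimes E_n \to 0.
\end{equation*}
Each strand is then exact on~$U$, so for every~$t$ we get
\begin{equation*}
\sum_{j=0}^n (-1)^j \dim (W^{t+j}_j) \, [E_j\vert_U] = 0
\qquad\text{in $\rK_0(U)_\bQ$.}
\end{equation*}
By~(c) and Lemma~\ref{lemma:independent}, all the spaces $W^{t+j}_j$ are zero.
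Hence $i_*C = 0$.
As $i_*$ is exact and faithful on coherent sheaves, $C = 0$.
\end{proof}

\section{The Cayley plane}
\label{section:cayley}

From now on $X = \rE_6/\rP_1 \subset \bP^{26}$; its canonical bundle is~$\cO_X(-12)$.
For $j = 0,1,2$ let $\cS_j$ be the irreducible equivariant bundle with highest weight~$j\omega_6$.
Thus $\cS_0 = \cO_X$, while $\cS_1$ and~$\cS_2$ are globally generated bundles
that correspond to the vector representation of~$\mathrm{Spin}_{10}$ and to its traceless symmetric square.
In~\cite{BKS} they are denoted by $\mathcal{E}_1^\vee$ and~$\mathcal{E}_2^\vee$.
The invariant quadratic form $\Sym^2\cS_1 \to \cO_X(1)$ yields isomorphisms
\begin{equation}
\label{eq:self-dual}
\cS_j^\vee \cong \cS_j(-j),
\end{equation}
see~\cite[\S2.1 and~\S3.1]{Ma}.
We use the main theorem of~\cite{FM}, and no other result of that paper.

\begin{theorem}[\cite{FM}]
\label{theorem:fm}
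The blocks $(\cS_2^\vee(p),\cS_1^\vee(p),\cO_X(p))$ for $0 \le p \le 2$
and $(\cS_1^\vee(p),\cO_X(p))$ for $3 \le p \le 11$, ordered by increasing~$p$,
form a full strong exceptional collection in~$\Db(X)$.
\end{theorem}

This is stated in~\cite{FM} over~$\mathbb{C}$, and it carries over to~$\Bbbk$.
Indeed, the variety and the bundles are defined over~$\bQ$,
both $\Ext$-groups and mutations commute with field extensions,
and fullness means that the mutations of all~$\cO_X(t)$ through the collection vanish.

We rearrange the collection as in~\cite[Theorem~3.1]{BKS}.

\begin{lemma}
\label{lemma:cayley}
The blocks
\begin{equation}
\label{eq:dbx}
(\cO_X(p),\cS_1(p),\cS_2(p)), \quad 0 \le p \le 2,
\qquad\text{and}\qquad
(\cO_X(p),\cS_1(p)), \quad 3 \le p \le 11,
\end{equation}
form a full Lefschetz collection in~$\Db(X)$.
Conditions~\textup{(a)} and~\textup{(b)} of Theorem~\textup{\ref{theorem:criterion}} hold for $E_j = \cS_j$.
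\end{lemma}

\begin{proof}
Dualizing Theorem~\ref{theorem:fm} gives a full strong exceptional collection with blocks
$(\cO_X(p),\cS_1(p))$ for $-11 \le p \le -3$ and $(\cO_X(p),\cS_1(p),\cS_2(p))$ for $-2 \le p \le 0$.
Strongness of its last two blocks is condition~(a).
By Serre duality, an initial segment of a full exceptional collection can be moved to the end
after a twist by the anticanonical bundle~$\cO_X(12)$.
Moving the nine short blocks in this way, and then twisting everything by~$\cO_X(2)$, gives~\eqref{eq:dbx}.

Condition~(b) concerns only the pair $(j,k) = (2,0)$.
By~\eqref{eq:self-dual} and semiorthogonality of~\eqref{eq:dbx},
\begin{equation*}
\Hom(\cS_2,\cO_X(1)) \cong \HH^0(X,\cS_2(-1)) \cong \Hom(\cO_X(1),\cS_2) = 0.
\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Condition~(a) can also be read off from the Borel--Weil--Bott theorem.
The bundle $\cS_j \otimes \cS_k$ is completely reducible and globally generated,
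and its summands correspond to representations of~$\mathrm{SO}_{10}$ whose Young diagrams have at most two rows.
By~\eqref{eq:self-dual}, for $t \ge 0$ the summands of $\cS_j^\vee \otimes \cS_k(t)$ therefore have highest weights
$\lambda = a\omega_5 + b\omega_6 + c\omega_1$ with $a,b \ge 0$ and $c \ge -2$.
If $c \ge 0$, then $\lambda$ is dominant.
If $c = -1$ or $c = -2$, then $\lambda + \rho$ is orthogonal to the root $\alpha_1$ or $\alpha_1 + \alpha_3$, respectively.
In no case is there higher cohomology.
\end{remark}

\section{The coadjoint Grassmannian of type \texorpdfstring{$\mathrm{F}_4$}{F4}}
\label{section:f4}

A general hyperplane section of~$X$ is preserved by a subgroup $\rF_4 \subset \rE_6$
and is equivariantly isomorphic to $Y = \rF_4/\rP_4$; see~\cite[\S6.3]{LM}.
Let $i \colon Y \hookrightarrow X$ be the embedding and put $\cO_Y(1) = i^*\cO_X(1)$.
The following is the precise form of Theorem~\ref{theorem:intro} obtained in~\cite{BKS}.

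\begin{theorem}
\label{theorem:f4}
The $24$ equivariant vector bundles
\begin{multline}
\label{eq:dby}
\big(\cO_Y, \cS_1\vert_Y, \cS_2\vert_Y;\
\cO_Y(1), \cS_1(1)\vert_Y, \cS_2(1)\vert_Y; \\
\cO_Y(2), \cS_1(2)\vert_Y;\ \dots;\
\cO_Y(10), \cS_1(10)\vert_Y \big)
\end{multline}
form a full Lefschetz exceptional collection in~$\Db(Y)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{theorem:criterion} to the collection~\eqref{eq:dbx}, for which $r = 27 - 3 = 24$.
Conditions~(a) and~(b) hold by Lemma~\ref{lemma:cayley}.
The dimension of~$\rK_0(Y)_\bQ$ is the number of Schubert cells in~$Y$.
The Levi subgroup of~$\rP_4$ has type~$\mathrm{B}_3$, so this number is
\begin{equation*}
|\mathrm{W}(\rF_4)| / |\mathrm{W}(\mathrm{B}_3)| = 1152/48 = 24,
\end{equation*}
which is condition~(c).
Thus the blocks of~\eqref{eq:dbx} with $1 \le p \le 11$ restrict to a full exceptional collection on~$Y$.
Its twist by~$\cO_Y(-1)$ is~\eqref{eq:dby}.
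The members are $\rF_4$-equivariant, being pullbacks of $\rE_6$-equivariant bundles along the equivariant map~$i$.
\end{proof}

\begin{remark}
\label{remark:igr}
The same proof works for the hyperplane section $\IGr(2,2l) \subset \Gr(2,2l)$, $l \ge 2$.
Let $\cR$ be the tautological subbundle.
By~\cite[Theorem~4.1]{Ku}, the Grassmannian has a full Lefschetz collection
with first block $E_j = \Sym^j\cR^\vee$, $0 \le j \le l-1$.
In terms of Schur functors,
\begin{equation*}
E_j^\vee \otimes E_k(t) \cong \bigoplus_{c=0}^{\min(j,k)} \Sigma^{k-c+t,\,c-j+t}\cR^\vee.
\end{equation*}
For $t \ge 0$ the Borel--Weil--Bott theorem shows that a summand has no higher cohomology if $c - j + t \ge 0$,
and is acyclic otherwise.
This gives~(a) and~(b).
Condition~(c) holds since $r = \binom{2l}{2} - l = 2l(l-1)$ is the number of Schubert cells in~$\IGr(2,2l)$.
So the restricted collection is full, which was proved in~\cite[Theorem~5.1]{Ku} by induction on~$l$.
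\end{remark}

\end{document}
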